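\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Simple affine vertex algebras that are not universal are rigid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that a simple affine vertex algebra which differs from the
corresponding universal one has no nontrivial graded deformation. This holds in
every type and at every level, and settles a conjecture of Linshaw and Qi. The
first order deformations of all graded quotients of universal affine vertex
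algebras are also determined. As an application, every simple conformal
extension of CFT type of a tensor product of admissible affine vertex operator
algebras is rigid.
\end{abstract}

The universal affine vertex algebra $V^k(\g)$ of a simple Lie algebra $\g$ can
always be deformed, by changing the level $k$. Linshaw and Qi \cite{LQ}
conjectured that its simple quotient $L_k(\g)$ has no nontrivial first order
deformation as soon as $L_k(\g)\ne V^k(\g)$. In this paper we prove their
conjecture. No rationality, $C_2$-cofiniteness or admissibility is assumed, and
the critical level is allowed.

Huang \cite{H} identified the first order deformations of a grading restricted
vertex algebra $V$, up to equivalence, with a cohomology group $H^2(V,V)$.
Kovalchuk and Qi \cite{KQ} showed how to compute this group when $V$ is freely
generated, as $V^k(\g)$ is. The presence of relations makes the computation much
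harder.

For simple affine vertex algebras the following was known. It is proved in
\cite{LQ} that $L_k(\g)$ is rigid when $k$ is a positive integer, and that
$L_{-4/3}(\mathfrak{sl}_2)$ is rigid. Popov and Rastelli \cite{PR} obtained
$L_k(\mathfrak{sl}_2)$ at all admissible levels. They also obtained
$L_{-2}(\mathfrak{so}_8)$, working with its $105$ quadratic relations and a
dimension bound for fusion products. At a general level no explicit generators of
the maximal ideal of $V^k(\g)$ are known, so one needs an argument that does not
use them.

We take such an argument from the proof by Dong and Zhang \cite{DZ} that rational
vertex operator algebras are finitely generated. They consider a module about
which nothing is known, the quotient of $V$ by a subalgebra, and look only at its
lowest nonzero weight space. The Virasoro element acts there by an integer,
because of the grading. It also acts through Zhu's algebra, where it satisfies a
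polynomial equation with complex coefficients. Comparing the two gives the
result.

Our unknown module is the ideal of relations of the deformed algebra. On its
lowest weight space, of weight $n$, the Sugawara vector acts by
$2n(\kappa+h^\vee)$, where $\kappa$ is the deformed level. It also acts through
Zhu's algebra $U(\g)$, as the Casimir element, whose eigenvalues are complex
numbers. Hence the level cannot move. Once the level is fixed, simplicity fixes
the ideal.

The Casimir operator has long been used to locate singular vectors and defining
relations \cite{KK}, \cite{GaK}, and the level is used as a deformation parameter
for vacuum modules in \cite{GoK}. The point here is to apply it to the ideal of
a deformation. The argument needs the Sugawara construction, and we do not
obtain the rigidity of general $W$-algebras.

We begin with the definitions. A {\em graded vertex algebra} will mean a vertex
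algebra $V=\bigoplus_{n\geq0}V_n$ such that $V_0=\C\vac$, each $V_n$ is finite
dimensional, and $u_mV_n\subset V_{n+r-m-1}$ for $u\in V_r$. A vertex operator
algebra of this kind is said to be of {\em CFT type}. We write $Tv=v_{-2}\vac$.

By a {\em base} we mean a commutative complete Noetherian local $\C$-algebra $R$
with maximal ideal $\mathfrak m$ and residue field $\C$. A {\em deformation} of
$V$ over $R$ is a vertex algebra $\tilde V=\bigoplus_{n\geq0}\tilde V_n$ over
$R$, with the same rule for weights, such that

1) each $\tilde V_n$ is a free $R$-module of finite rank and $\tilde V_0=R\vac$,

2) $\tilde V/\mathfrak m\tilde V$ is identified with $V$ as a graded vertex
algebra.

Two deformations are {\em equivalent} if there is a graded isomorphism between
them which is the identity modulo $\mathfrak m$. A deformation is {\em trivial}
if it is equivalent to $V\otimes R$. Deformations over $D=\C[\e]/(\e^2)$ are of
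{\em first order}, and $V$ is {\em rigid} if all of these are trivial. By
\cite{H}, a rigid $V$ has $H^2(V,V)=0$.
\bigskip

Next we recall affine vertex algebras. Let $\g$ be a finite dimensional simple
Lie algebra with dual Coxeter number $h^\vee$ and lacing number $r^\vee$.
Normalize the invariant form $(\,,)$ so that long roots have square length $2$.
The affine Lie algebra $\ag$ has relations
$$[a(m),b(n)]=[a,b](m+n)+m(a,b)\delta_{m+n,0}K.$$
For $\kappa\in R$ set
$$V^\kappa_R(\g)=U(\ag)\otimes_{U(\g[t]\oplus\C K)}R,$$
where $\g[t]$ acts on $R$ as zero and $K$ acts as $\kappa$. This is a vertex
algebra over $R$. By the PBW theorem it is a deformation of
$V^k(\g)=V^k_\C(\g)$, where $k$ is the residue of $\kappa$. Its ideals are the
$R$-submodules stable under $\ag$ and $T$. The quotient of $V^k(\g)$ by its
largest proper graded ideal is $L_k(\g)$.

Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\g$, and put
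$$\Omega=\sum_i x_i(0)x^i(0),\qquad
S=\Omega+2\sum_{m>0}\sum_i x_i(-m)x^i(m).$$
Thus $S$ is the weight preserving component of the vertex operator of the
Sugawara vector $\sum_ix_i(-1)x^i(-1)\vac$.

In the following theorem (1) is Sugawara's identity (see \cite{K}), (2) is due
to Whitehead and Weyl, and (3) is proved in \cite{GoK}. Part (3) is needed only
to make the list of levels explicit.

\begin{thm}\label{known} Let $\g$ be a finite dimensional simple Lie algebra.

(1) On $V^\kappa_R(\g)$ we have $[S,a(m)]=-2m(\kappa+h^\vee)a(m)$. Hence $S$ acts
on the subspace of weight $n$ as $2n(\kappa+h^\vee)$.

(2) $H^1(\g,\g)=H^2(\g,\g)=0$, and every locally finite $\g$-module is completely
reducible. The same holds for semisimple Lie algebras.

(3) $L_k(\g)\neq V^k(\g)$ if and only if
$r^\vee(k+h^\vee)\in\Q_{\geq0}\setminus\{1,\frac12,\frac13,\ldots\}$.
\end{thm}

The first lemma is our version of the argument in \cite{DZ}.

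\begin{lem}\label{level}
Let $J$ be a nonzero graded ideal of $V^\kappa_R(\g)$ such that $J_0=0$ and every
$J_n$ is a free $R$-module. Then $\kappa\in\C$.
\end{lem}

\begin{proof}
Let $n>0$ be the least integer with $J_n\ne0$. For $m>0$ we have
$a(m)J_n\subset J_{n-m}=0$. So by Theorem \ref{known} (1),
$$\Omega|_{J_n}=S|_{J_n}=2n(\kappa+h^\vee).$$
By the PBW theorem, the weight $n$ subspace of $V_R^\kappa(\g)$ is isomorphic to
$V^k(\g)_n\otimes R$ as a $\g$-module, with $\g$ acting on the first factor. By
complete reducibility, $\Omega$ satisfies on this space an equation
$$(\Omega-\lambda_1)\cdots(\Omega-\lambda_s)=0$$
with distinct $\lambda_j\in\C$. Since $J_n$ is a nonzero free module, it follows
that
$$\prod_{j=1}^s\bigl(2n(\kappa+h^\vee)-\lambda_j\bigr)=0$$
in $R$. Any two of the factors differ by a nonzero complex number, so at most one
of them lies in $\mathfrak m$, and the others are units. Therefore one factor is
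zero. As $n\neq0$, we get $\kappa\in\C$.
\end{proof}

The second lemma says that a deformation of an affine vertex algebra is again
affine. For later use we allow $\g=\g_1\oplus\cdots\oplus\g_s$ to be semisimple.
In that case a level is a tuple $\kappa=(\kappa_1,\ldots,\kappa_s)$, and
$V^\kappa_R(\g)$ and $L_k(\g)$ are the tensor products of the algebras attached
to the $\g_i$. The kernel of $V^k(\g)\to L_k(\g)$ is still the largest proper
graded ideal.

\begin{lem}\label{present}
Let $\g$ be semisimple, let $I$ be a graded ideal of $V^k(\g)$ with $I_0=I_1=0$,
and let $\tilde V$ be a deformation of $V=V^k(\g)/I$ over $R$. Then $\tilde V$
is equivalent to $V^\kappa_R(\g)/J$, where $\kappa$ has residue $k$ and $J$ is a
graded ideal. Each $J_n$ is a free direct summand of $V^\kappa_R(\g)_n$ whose
reduction modulo $\mathfrak m$ is $I_n$.
\end{lem}

\begin{proof}
For $a,b\in\tilde V_1$ we have $a_mb=0$ if $m\geq2$, and $a_1b=B(a,b)\vac$ for
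some $B(a,b)\in R$. Since $T\tilde V_0=0$, skew symmetry gives $a_0b=-b_0a$ and
$B(a,b)=B(b,a)$. The operator $a_0$ is a derivation of all the products and kills
$\tilde V_0$. So $[a,b]=a_0b$ makes $\tilde V_1$ a Lie algebra over $R$, and $B$
is invariant.

This Lie algebra is free over $R$ and reduces to $V_1=\g$. As $H^2(\g,\g)=0$, it
can be trivialized modulo $\mathfrak m^2,\mathfrak m^3,\ldots$ in turn. In the
limit we obtain an isomorphism $\g\otimes R\cong\tilde V_1$ which is the identity
modulo $\mathfrak m$. By invariance, distinct $\g_i$ are orthogonal for $B$, and
$B=\kappa_i(\,,)$ on $\g_i$ for some $\kappa_i\in R$ with residue $k_i$.

The commutator formula now reads
$$[a_m,b_n]=[a,b]_{m+n}+mB(a,b)\delta_{m+n,0}$$
for $a,b\in\g$. So there is a homomorphism of graded vertex algebras
$\pi:V_R^\kappa(\g)\to\tilde V$ which reduces to the quotient map $V^k(\g)\to V$.
By Nakayama's lemma $\pi$ is onto in each weight. Let $J$ be its kernel. Since
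$\tilde V_n$ is free, the sequence
$$0\to J_n\to V_R^\kappa(\g)_n\to\tilde V_n\to0$$
splits over $R$. Thus $J_n$ is finitely generated and projective, hence free, and
its reduction is $I_n$.
\end{proof}

We can now prove the conjecture.

\begin{thm}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra and let $k\in\C$. If
$L_k(\g)\ne V^k(\g)$, then every deformation of $L_k(\g)$ over any base is
trivial. In particular, $H^2(L_k(\g),L_k(\g))=0$. Furthermore, $L_k(\g)$ is rigid
if and only if
$$r^\vee(k+h^\vee)\in\Q_{\geq0}\setminus\{1,\tfrac12,\tfrac13,\ldots\}.$$
\end{thm}

\begin{proof}
Let $I\ne0$ be the largest proper graded ideal of $V^k(\g)$. If $I_1\neq0$ then
$I_1=\g$ and $L_k(\g)=\C\vac$, and there is nothing to prove. Otherwise Lemma
\ref{present} writes a given deformation as $\tilde V=V_R^\kappa(\g)/J$. The
ideal $J$ is nonzero because it reduces to $I$, and $J_0=0$. So $\kappa=k$ by
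Lemma \ref{level}, and $J$ is an ideal of $V^k(\g)\otimes R$.

Let $f:R\to\C$ be any $\C$-linear map. Then $1\otimes f$ preserves weights and
commutes with $\ag$ and $T$. So $(1\otimes f)(J)$ is a graded ideal of $V^k(\g)$
which is zero in weight $0$, and it is contained in $I$. Since $f$ is arbitrary,
$J\subset I\otimes R$. We obtain a surjective homomorphism
$$\tilde V\to L_k(\g)\otimes R$$
which is the identity modulo $\mathfrak m$. In each weight the two sides are
free $R$-modules of the same finite rank, so this map is an isomorphism.

Now suppose that $L_k(\g)=V^k(\g)$. An equivalence between $V^{k+\e}_D(\g)$ and
$V^k_D(\g)$ would give, in weight one, an automorphism of the Lie algebra
$\g\otimes D$ carrying the form $(k+\e)(\,,)$ to $k(\,,)$. This is impossible,
since automorphisms preserve the Killing form. So $L_k(\g)$ is not rigid. The
last assertion follows from Theorem \ref{known} (3).
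\end{proof}

The theorem covers all admissible levels and the critical level. It also covers
levels that are not admissible, such as those of the algebras $L_{-2}(D_4)$,
$L_{-3}(E_6)$, $L_{-4}(E_7)$ and $L_{-6}(E_8)$, which arise from four dimensional
superconformal field theories \cite{B}, \cite{AM}.

Simplicity was not used in Lemma \ref{level}, so the same method treats every
quotient. For a graded ideal $I$ of $V^k(\g)$ and $V=V^k(\g)/I$, let
$\Hom(I,V)$ be the space of weight preserving linear maps which commute with
$\ag$ and $T$.

\begin{coro}
Let $\g$ be simple, let $I$ be a nonzero proper graded ideal of $V^k(\g)$, and
let $V=V^k(\g)/I$. Then the equivalence classes of first order deformations of
$V$ are in bijection with $\Hom(I,V)$, the trivial class corresponding to zero.
\end{coro}

\begin{proof}
As before we may assume $I_1=0$. By Lemmas \ref{level} and \ref{present}, every
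first order deformation is equivalent to $(V^k(\g)\otimes D)/J$, where $J$ is a
graded ideal which reduces to $I$ and satisfies $J\cap\e V^k(\g)=\e I$. Such
ideals are exactly the subspaces
$$J_\phi=\{x+\e y\mid x\in I,\ y\in V^k(\g),\ y+I=\phi(x)\}$$
with $\phi\in\Hom(I,V)$, and each of them defines a deformation.

Suppose that $J_\phi$ and $J_\psi$ define equivalent deformations. Since
$H^1(\g,\g)=0$, the equivalence acts in weight one as $1+\e a(0)$ for some
$a\in\g$. Both algebras are generated in weight one, so the automorphism
$1+\e a(0)$ of $V^k(\g)\otimes D$ carries $J_\phi$ to $J_\psi$. But this
automorphism preserves every ideal. Hence $\phi=\psi$.
\end{proof}

Theorem \ref{main} also passes to tensor products.

\begin{coro}\label{tensor}
Let $L=\bigotimes_{i=1}^sL_{k_i}(\g_i)$, where $k_i\neq-h_i^\vee$ and
$L_{k_i}(\g_i)\ne V^{k_i}(\g_i)$ for every $i$. Then every deformation of $L$ is
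trivial.
\end{coro}

\begin{proof}
We may omit the factors with $k_i=0$. Write the deformation as
$V^\kappa_R(\g)/J$, as in Lemma \ref{present}, and let $S_i$ be the operator $S$
of $\g_i$. The element $\kappa_i+h_i^\vee$ is a unit, and
$S_i/\bigl(2(\kappa_i+h_i^\vee)\bigr)$ is the grading operator of the $i$th
tensor factor. These operators preserve $J$, so $J$ is graded by $\Z^s$. It
follows that $J\cap V^{\kappa_i}_R(\g_i)$ is a direct summand of $J$ over $R$.
It is therefore free in each weight, and it reduces to the largest proper graded
ideal of $V^{k_i}(\g_i)$, which is nonzero. Lemma \ref{level} gives
$\kappa_i=k_i$ for every $i$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

Our last application concerns algebras which need not be generated in weight one.
From now on
$$L=\bigotimes_{i=1}^sL_{k_i}(\g_i),$$
where each $k_i$ is a nonzero admissible level in the sense of \cite{KW}. Such
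levels satisfy the hypotheses of Corollary \ref{tensor}. We write $\ag$ for the
direct sum of the $\widehat{\g}_i$, and we use the following results.

(a) Every $L$-module in the category $\mathcal O$ of $\ag$ is a direct sum of
irreducible modules with admissible highest weights, and there are only finitely
many of these irreducible modules \cite{A}. An admissible weight $\lambda$
satisfies $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{\leq0}$ for every
positive real root $\alpha$.

(b) The ordinary $L$-modules form a braided tensor category $\mathcal C$
\cite{CHY}, \cite{CKM2}. It is finite and semisimple by (a). Since $L$ is
self-contragredient, the theorem of \cite{EP} shows that the objects of
$\mathcal C$ have duals. So $\mathcal C$ is a fusion category.

(c) A vertex operator algebra which contains $L$, with the same Virasoro element,
is a commutative associative algebra in $\mathcal C$. Its ideals, and the
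homomorphisms which are the identity on $L$, are the same in the two descriptions
\cite{HKL}, \cite{CKM1}.

(d) A simple algebra in a finite tensor category is exact \cite{CST}, and an
exact algebra in a fusion category over $\C$ is separable \cite{ENO}, \cite{DSS}.

\begin{thm}
Let $V$ be a graded vertex algebra which contains $L$ as a graded subalgebra.

(1) For every first order deformation $\tilde V$ of $V$, the inclusion of $L$
lifts to a graded homomorphism $L\to\tilde V$.

(2) If $V$ is a simple vertex operator algebra with the same Virasoro element as
$L$, then $V$ is rigid.
\end{thm}

\begin{proof}
(1) The $\ag$-module $V$ is a union of graded submodules in $\mathcal O$. By (a)
we have $V=L\oplus M$, where $M$ is a graded, completely reducible $L$-module
with $M_0=0$. Let $E$ be the preimage of $L$ in $\tilde V$. Then $\e M$ is an
ideal of $E$, and $E/\e M$ is a first order deformation of $L$. It is trivial by
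Corollary \ref{tensor}, so it contains a graded subalgebra over $\C$ which maps
isomorphically onto $L$. Let $E'\subset E$ be the preimage of this subalgebra.
Then $E'$ is a graded vertex algebra with $E'/\e M=L$ and $E'_0=\C\vac$.

The Lie algebra $E'_1$ is an extension of $\g$ by the abelian ideal $\e M_1$. By
Levi's theorem $\g$ lifts to $E'_1$. For $a,b$ in this lift, $a_1b$ lies in
$\C\vac$, so it has the same value as in $L$. We obtain a homomorphism
$\pi:V^k(\g)\to E'$ lifting the quotient map onto $L$. Let $I$ be the kernel of
that quotient map. Then $\pi(I)$ is a $\ag$-submodule of $\e M\cong M$.

Suppose that $\pi(I)\neq0$. By (a), $I$ has an irreducible quotient with an
admissible highest weight $\lambda$. This module is a subquotient of the maximal
proper submodule of a Verma module. The levels are not critical, so the theorem
of Kac and Kazhdan \cite{KK} gives $\lambda=\mu-m\alpha$, where $\alpha$ is a
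positive real root and $m=\langle\mu+\rho,\alpha^\vee\rangle$ is a positive
integer. Then $\langle\lambda+\rho,\alpha^\vee\rangle=-m$, contrary to (a). So
$\pi(I)=0$, and $\pi$ induces the required lift.

(2) Regard $\tilde V$ as a vertex algebra over $\C$. By (1) it contains $L$. Let
$L(n)$ denote the Virasoro operators of $L$ on $\tilde V$. As an $L$-module,
$\tilde V$ is graded and is an extension of $V$ by $V$, so it is completely
reducible by (a). Thus $L(0)$ is semisimple on $\tilde V$. Its only eigenvalue on
$\tilde V_n$ is $n$, because this is so on $V_n$ and on $\e V_n$. Hence $L(0)$ is
the grading operator.

The operator $T-L(-1)$ commutes with the action of $L$, and in particular with
$L(0)$. It also raises weights by one, so it is zero. Therefore $\tilde V$ is a
vertex operator algebra with the same Virasoro element as $L$.

By (c), the map $\tilde V\to V$ is a surjection of algebras in $\mathcal C$, and
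its kernel $\e\tilde V$ has square zero. It splits as a morphism of $\mathcal C$.
The obstruction to splitting it as a morphism of algebras is a class in the
second Hochschild cohomology of the algebra $V$ in $\mathcal C$. By (b) and (d)
this algebra is separable, so the class vanishes. Using (c) again, we obtain a
homomorphism of vertex operator algebras $V\to\tilde V$ which is a section of the
projection. Its $D$-linear extension $V\otimes D\to\tilde V$ preserves weights
and is the identity modulo $\e$. So it is an equivalence.
\end{proof}

\end{document}
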